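\documentclass[aps,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Symmetry breaking and gap generation on the Lobachevsky plane\\ for a finite number of fermion flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $(2+1)$-dimensional Gross--Neveu model on the Lobachevsky plane in a magnetic field $B$ without the mean-field approximation. The ultraviolet cutoff is fixed, and the plane is approached through closed surfaces with a uniform Laplace gap. We prove that for $B\neq0$ the critical coupling constant is zero for every number of flavors $N\ge1$. As the coupling $G$ tends to zero, the condensate tends to $NeB/2\pi$ and the spectral weight of the lowest Landau level concentrates at the gap $(1-1/2N)GeB/2\pi$. The order survives up to a temperature proportional to $G$. For $N$ above a finite threshold, the symmetry is broken for all $G>0$ if $B\ne0$, and for all $G\ge2\pi^2a/\ln N$ if $B=0$, where $a$ is the curvature radius.
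\end{abstract}

\maketitle

\section{Introduction}

In flat $(2+1)$-dimensional spacetime a weak short-range interaction leaves Dirac fermions massless, and dynamical symmetry breaking (DSB) begins only above a critical coupling. Two backgrounds are known to remove this threshold. The first is a constant magnetic field, which places a whole Landau level at zero energy \cite{catalysis}. The second is a constant negative curvature, which makes the density of states at zero energy finite \cite{curvature}. Gorbar and Gusynin \cite{GG} combined the two in the Gross--Neveu model on the Lobachevsky plane. They found that the critical coupling vanishes, that the free condensate in the chiral limit has magnitude $NeB/2\pi$, and that the weak coupling gap is $GeB/2\pi$ in a strong field and of order $\exp(-\pi^2a/G)$ in zero field.

Their conclusions about DSB come from the effective potential of a constant auxiliary field, and so refer to $N=\infty$. Fluctuations were later included by truncated renormalization group flows \cite{FRG} and, in flat space, by optimized perturbation theory \cite{Kneur} and lattice simulations \cite{Lenz}. The relation of magnetic catalysis to quantum Hall ferromagnetism was worked out in perturbation theory in Ref.~\cite{Semenoff}. On hyperbolic lattices, magnetic catalysis \cite{Roy} and mass generation in zero field \cite{lattices} have been studied in mean-field theory. Ref.~\cite{Gotz} added quantum Monte Carlo simulations and argued that the finite threshold found on open lattices is a boundary effect. Proofs of DSB exist for the $(1+1)$-dimensional model with a cutoff and sufficiently many flavors \cite{KMR,Fabbri}, and for strongly coupled lattice models \cite{Goto}. We know of no proof of either kind of catalysis in the Gross--Neveu model at finite $N$.

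In this paper we treat the interacting Hamiltonian exactly, with the cutoff of Ref.~\cite{GG} and with the periodic boundary conditions specified below. Our main result is that in any nonzero magnetic field {\it the critical coupling constant is zero for every $N\ge1$}. This includes the value $N=2$ relevant for graphene. No projection on the lowest Landau level (LLL) is assumed, and the order parameter is not assumed to be uniform. We also bound the error of the gap equation of Ref.~\cite{GG} at finite $N$, for arbitrary coupling and field. In zero field this shows that the critical coupling is at most $2\pi^2a/\ln N$ for large $N$. Whether it vanishes there at finite $N$ remains open.

In Sec.~\ref{general} we define the model and state the geometric inequality that turns local order into long-range order. Weak coupling in a magnetic field is treated in Sec.~\ref{weak}, where the results are Eqs.~(\ref{main}), (\ref{mainone}) and (\ref{gapresult}). Arbitrary coupling is treated in Sec.~\ref{arbitrary}, where the result is Eq.~(\ref{accuracy}). Two auxiliary statements are proved in the Appendix.

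\section{Four-fermion model on hyperbolic surfaces: general analysis}
\label{general}

We set $a=1$ and write $b=eBa^2\ge0$. The boundary of a hyperbolic disk is comparable with its area, so the thermodynamic limit has to be specified. We use periodic boundary conditions \cite{periodic}, that is, a sequence of closed surfaces $\Sigma$ of curvature $-1$ and area $V\to\infty$. We require that

(i) the length of the shortest closed geodesic tends to infinity;

(ii) all nonzero eigenvalues of the scalar Laplacian are at least $3/16$.

\noindent The principal congruence surfaces of an indefinite quaternion division algebra over $\mathbb Q$ satisfy (i) by Ref.~\cite{BS}, and (ii) by the theorems of Selberg and Jacquet--Langlands \cite{Selberg}. Any other positive constant in (ii) would serve equally well. The field on $\Sigma$ is chosen to have quantized flux and to tend to $b$. The spin structure is arbitrary.

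Let $D$ be the massless two-component Dirac Hamiltonian on $\Sigma$. It anticommutes with $\beta={\rm diag}(1,-1)$. Let $u_j$ be its orthonormal eigenfunctions with energies $E_j^2\le\Lambda^2+b^2$, where $\Lambda>0$ is the cutoff, and let $P$ project on their span. The $N$ four-component flavors consist of $2N$ two-component species $\psi_\alpha(x)=\sum_ju_j(x)\psi_{\alpha j}$. Half of them have valley index $\tau_\alpha=1$ and half have $\tau_\alpha=-1$. The Hamiltonian is
\be
H=H_0+H_{\rm int}=\sum_{\alpha,j}E_j\psi^\dagger_{\alpha j}\psi_{\alpha j}-\frac{G}{2N}\int_\Sigma dx\,S(x)^2,\qquad G>0,
\label{H}
\ee
where $dx$ is the area element and
\be
S=\bar\psi\psi=\sum_\alpha s_\alpha,\qquad s_\alpha=\tau_\alpha(n_{\alpha+}-n_{\alpha-}),\qquad n_{\alpha\pm}=\tfrac12[\psi^\dagger_{\alpha\pm},\psi_{\alpha\pm}].
\ee
Here $\pm$ labels the spinor components. Since $P$ commutes with $\beta$, the $4N$ fields $\psi_{\alpha\pm}$ are independent. Each $n_{\alpha\pm}(x)^2$ is a c-number. The exchange of the two valleys leaves $H$ invariant and reverses the sign of $S$. This is the discrete chiral symmetry.

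Throughout, $\langle\dots\rangle$ is the average in the Gibbs state at temperature $T$ and zero chemical potential, or in any ground state if $T=0$. We represent it by a vector $\Psi$, which for $T>0$ is a purification. {\it We omit terms that vanish as $V\to\infty$} with all other parameters fixed, extensive quantities being first divided by $V$. Thus our inequalities hold for every limit point along the sequence of surfaces.

\subsection{Free fermions}

On the plane, the number of states of one species per unit area is given by the measure \cite{Comtet,GG}
\be
\int d\varrho\,F(E^2)=\frac{b}{2\pi}F(0)+\frac1\pi\sum_{n=1}^{[b]}(b-n)F(2nb-n^2)+\frac1\pi\int_0^\Lambda\frac{d\nu\,\nu\sinh2\pi\nu}{\cosh2\pi\nu-\cos2\pi b}F(\nu^2+b^2).
\label{dos}
\ee
We denote the density of zero modes, the total density and their difference by
\be
\rho=\frac b{2\pi},\qquad R=\int d\varrho,\qquad R'=R-\rho>0 .
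\ee
Condition (i) implies that the kernels of the functions of $D$ used below converge to those on the plane, uniformly at bounded distances (see the Appendix). In particular, $\tr P(x,x)=R$ and $\|s_\alpha(x)\|=R/2$.

For $b>0$ the LLL is separated from the rest of the spectrum on the plane by $\Delta=b$ if $b\le1$, and by $\Delta=\sqrt{2b-1}$ if $b\ge1$. We split $P=P_0+P_>+P_<$ according to $|E|\le\Delta/2$, $E>\Delta/2$ and $E<-\Delta/2$. Then
\be
P_0(x,x)={\rm diag}(\rho,0),\qquad P_>(x,x)=P_<(x,x)=\frac{R'}4\,{\bf 1},\qquad
t(r)\equiv\frac{|P_0(x,y)_{++}|^2}{\rho^2}=\Big(\cosh\frac r2\Big)^{-4b-2},
\label{kernels}
\ee
where $r$ is the distance between $x$ and $y$. Possible eigenvalues of $D$ on $\Sigma$ inside the gap have vanishing local weight and affect only the omitted terms.

\subsection{Long-range order}

Let $f$ be a function on $\Sigma$ with values in a Hilbert space. We write $\bar f$ for its area average and put $\Var f=\overline{\|f-\bar f\|^2}$. We denote by $[\dots]_r$ the average over pairs of points at distance $r$.

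Averaging over a circle of radius $r$ multiplies a Laplace eigenfunction with eigenvalue $s(1-s)$ by
\be
\varphi_s(r)=\frac1\pi\int_0^\pi d\theta\,(\cosh r+\sinh r\cos\theta)^{-s}.
\ee
For real $s$ and $r>0$ this is strictly convex in $s$, symmetric about $s=1/2$, and equal to one at $s=0$. Also $|\varphi_s|\le\varphi_{{\rm Re}\,s}$. By (ii), every nonconstant eigenfunction therefore has $|\varphi_s|\le\varphi\equiv\varphi_{1/4}<1$. Moreover, $\varphi(r)\to0$ as $r\to\infty$. Expanding $f$ in eigenfunctions, we obtain
\be
\Big|\big[(f(x),f(y))\big]_r-\|\bar f\|^2\Big|\le\varphi(r)\Var f,\qquad
\big[\|f(x)-f(y)\|^2\big]_r\ge2\big(1-\varphi(r)\big)\Var f .
\label{poincare}
\ee
For an operator field $X(x)$ we apply this to $f(x)=X(x)\Psi$ and write $\Var X$. The role of such expansion properties is familiar from spin models on graphs \cite{expanders}; see also Ref.~\cite{Hickey}.

The order parameter is
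\be
{\cal M}=\langle\bar S^{\,2}\rangle^{1/2}.
\ee
By Eq.~(\ref{poincare}), the correlator $[\langle S(x)S(y)\rangle]_r$ differs from ${\cal M}^2$ by at most $N^2R^2\varphi(r)$. Hence ${\cal M}^2$ is also the limit of the correlator when first $V\to\infty$ and then $r\to\infty$. As usual, we say that the chiral symmetry is spontaneously broken if ${\cal M}>0$.

\section{Weak coupling in a magnetic field}
\label{weak}

In this section $b>0$ and $N\ge1$. Let $c_\alpha(x)$ be the upper component of $P_0\psi_\alpha(x)$, normalized by $\{c_\alpha(x),c^\dagger_\alpha(x)\}=1$. We define
\be
z_\alpha(x)=\tau_\alpha\big(2c^\dagger_\alpha(x)c_\alpha(x)-1\big),\qquad Z(x)=\frac1{2N}\sum_\alpha z_\alpha(x),\qquad w=\big\langle\,\overline{1-Z^2}\,\big\rangle .
\ee
Since $z_\alpha^2=1$, the average over distinct species satisfies
\be
\frac1{2N(2N-1)}\sum_{\alpha\ne\alpha'}(z_\alpha-z_{\alpha'})^2=\frac{4N}{2N-1}\,(1-Z^2).
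\label{pairs}
\ee
Thus $w$ measures the disagreement between species at one point. We first show that it is small, and then that it controls the disagreement between different points.

\subsection{Landau level mixing}

Let $2NVq$ be the mean number of particles with $E>\Delta/2$ plus holes with $E<-\Delta/2$. At a point $x$, the excitations of species $\alpha$ are destroyed by four operators, the components of $P_>\psi_\alpha(x)$ and of $(P_<\psi_\alpha(x))^\dagger$. Let $\Pi_\alpha(x)$ project on their common vacuum. The operator $1-\Pi_\alpha$ is bounded by the sum of the four normalized occupation numbers. By Eq.~(\ref{kernels}), the average of $\langle1-\Pi_\alpha(x)\rangle$ over $\alpha$ and $x$ is therefore at most $4q/R'$.

Let $X$ be a polynomial in the fields of species $\alpha,\alpha'$ at $x$, and put $\Pi=\Pi_\alpha\Pi_{\alpha'}$. Then $\Pi X\Pi=X^0\Pi$, where the vacuum value $X^0$ contains only LLL operators and $\|X^0\|\le\|X\|$. From $X-X^0=X(1-\Pi)+(1-\Pi)X\Pi-X^0(1-\Pi)$ we get
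\be
|\langle X-X^0\rangle|\le3\|X\|\,\langle1-\Pi\rangle^{1/2}.
\label{vacuum}
\ee
Equation~(\ref{kernels}) gives $n^0_{\alpha-}=0$ and $s_\alpha^0=\rho z_\alpha/2$. For $\alpha\ne\alpha'$ we thus have $(s_\alpha s_{\alpha'})^0=\rho^2z_\alpha z_{\alpha'}/4$. For $\alpha=\alpha'$ we have $s_\alpha^2={\rm const}-2n_{\alpha+}n_{\alpha-}$, and its vacuum value is a c-number. Indeed, the part of $n_{\alpha+}$ quadratic in LLL operators multiplies $n^0_{\alpha-}=0$, and the part linear in them leaves an odd number of excitation operators. Summing over species, we find that the vacuum value of $S^2$ is $N^2\rho^2Z^2$ plus a c-number.

As a trial state we take the filled Dirac sea, with the $P_0$ modes filled for $\tau_\alpha=1$ and empty for $\tau_\alpha=-1$. It has $\Pi_\alpha=1$ and $Z=1$. Let $E_*$ be its energy. We apply Eq.~(\ref{vacuum}) to the $4N^2$ terms of $S^2$, each of norm at most $R^2/4$, and use the concavity of the square root. Since every excitation costs a kinetic energy of at least $\Delta/2$,
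\be
\frac{\langle H\rangle-E_*}{NV}\ge\Delta\,q+\frac{G\rho^2}2w-GR^2\sqrt{\frac{18q}{R'}} .
\label{lower}
\ee

The variational principle gives $\langle H\rangle-E_*\le T{\cal S}$, where ${\cal S}$ is the entropy. The entropy of a mode excited with probability $p$ is at most $\min(\ln2,2\sqrt p)$. Subadditivity then gives ${\cal S}\le2NV(\rho\ln2+2\sqrt{R'q})$. We insert this in Eq.~(\ref{lower}) and bound each of the two terms of the form $A\sqrt q$ by $\Delta q/4+A^2/\Delta$. The result is
\be
w+\frac{\Delta}{G\rho^2}\,q\le\epsilon,\qquad
\epsilon\equiv\frac{36R^4}{R'\Delta\rho^2}\,G+4\ln2\,\frac T{G\rho}+\frac{32R'}{\Delta\rho^2}\frac{T^2}G .
\label{eps}
\ee
Note that $\epsilon$ does not depend on $N$.

We also need the contribution of the higher levels to the order parameter. Choosing $u_{-j}=\beta u_j$ for $E_j>\Delta/2$, we have
\be
\bar S=N\rho\bar Z+\frac{W+W^\dagger}V,\qquad W=\sum_\alpha\sum_{E_j>\Delta/2}\tau_\alpha\psi^\dagger_{\alpha,-j}\psi_{\alpha j}.
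\ee
The sum has $NVR'$ terms, and each destroys a particle and a hole. The Cauchy--Schwarz inequality gives $\|W\Psi\|^2\le(NVR')(NVq)$, while $[W,W^\dagger]\le NVR'$. Therefore
\be
\|(\bar S-N\rho\bar Z)\Psi\|\le2N\sqrt{R'q}\le N\rho\,\frac{\epsilon}{12}.
\label{high}
\ee
In the last step we used Eq.~(\ref{eps}) and $\epsilon\ge576\,GR'/\Delta$, which follows from $R^2\ge4R'\rho$.

\subsection{Two or more flavors}

Consider one species and two points at distance $r$, and write $z=z_\alpha(x)$, $z'=z_\alpha(y)$. These operators act on two fermion modes. They coincide when both modes are empty or both are filled. On the one-particle states they are Pauli matrices along unit vectors with scalar product $2t-1$, where $t=t(r)$. There $(z-z')^2=4(1-t)$ and $[z,z']^\dagger[z,z']=16t(1-t)$. Hence, on all states,
\be
[z,z']^\dagger[z,z']=4t\,(z-z')^2 .
\label{twopoint}
\ee

For $N\ge2$ we can choose three distinct species $\alpha,\alpha',\alpha''$. Bilinears of different species commute, so that
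\be
[z,z']=[X,X'],\qquad X=z_\alpha(x)-z_{\alpha'}(x),\qquad X'=z_\alpha(y)-z_{\alpha''}(y).
\ee
Since $\|X\|,\|X'\|\le2$, we have $\|[X,X']\Psi\|\le2\|X\Psi\|+2\|X'\Psi\|$. (Agreement with two partners is used in the same way to force approximate commutativity in the theory of nonlocal games \cite{Kempe}.) Equation~(\ref{twopoint}) now gives
\be
\big\langle(z_\alpha(x)-z_\alpha(y))^2\big\rangle\le\frac2t\,\big\langle X^2+X'^2\big\rangle .
\ee
We average over the three species and the two points. On the left we use the convexity of the square. On the right we use Eq.~(\ref{pairs}) with $4N/(2N-1)\le8/3$. Together with Eq.~(\ref{poincare}), this yields
\be
2\big(1-\varphi(r)\big)\Var Z\le\big[\langle(Z(x)-Z(y))^2\rangle\big]_r\le\frac{32\,w}{3\,t(r)} .
\ee
Because $1-\langle\bar Z^2\rangle=w+\Var Z$, it follows that
\be
0\le1-\langle\bar Z^2\rangle\le Kw,\qquad K=1+\min_{r>0}\frac{16}{3\,t(r)(1-\varphi(r))} .
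\ee
The constant $K$ is finite and depends only on $b$. Combining this with Eqs.~(\ref{eps}) and (\ref{high}), we arrive at our main result: {\it for all $N\ge2$, $b>0$, $G>0$ and $T\ge0$,}
\be
\left|\frac{\cal M}{NeB/2\pi}-1\right|\le(K+1)\,\epsilon .
\label{main}
\ee

In particular, the chiral symmetry is broken at $T=0$ whenever
\be
0<G<G_*=\frac{R'\Delta\rho^2}{36(K+1)R^4},
\label{Gstar}
\ee
so the critical coupling constant is zero. Furthermore, ${\cal M}=(NeB/2\pi)(1+O(G))$ uniformly in $N$. The value found in Ref.~\cite{GG} for free fermions with a vanishing bare mass is thus the weak coupling limit of the spontaneous condensate. Finally, if $G\to0$ at fixed $T/G$, the order persists for
\be
T<\frac{GeB}{8\pi(K+1)\ln2}.
\ee
This bound depends neither on $N$ nor on the cutoff.

\subsection{One flavor}

For $N=1$ there is no third species. In addition, $1-Z^2=(c_1^\dagger c_1+c_2^\dagger c_2-1)^2$ is invariant under all $SU(2)$ rotations of the valleys. We must therefore consider the three masses $\vec S=\psi^\dagger(\vec\tau\otimes\beta)\psi$ together, where $\vec\tau$ are the valley Pauli matrices and $S^3=S$. The symmetries of $H$ include the rotations about the third axis and the valley exchange. No nonzero vector is invariant under both, so long-range order of $\vec S$ means DSB.

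The LLL part of $\vec S$ is $\rho\vec Z$, where $\vec Z=c^\dagger\vec\tau c$. Take two points with $t=t(r)\le1/4$, and consider $Q=2-Z(x)^2-Z(y)^2$ on the $16$ states of two orbitals and two valleys. With zero or four particles, $Q=2$. With one or three particles, its eigenvalues are $1\pm\sqrt t$. On the two-particle valley triplet, $Q=0$. The three two-particle valley singlets carry an orbital spin $\vec L$ of magnitude one. On them $Q=(\vec e\cdot\vec L)^2+(\vec e\,'\cdot\vec L)^2$ with unit vectors obeying $\vec e\cdot\vec e\,'=2t-1$, and the eigenvalues are $2t$, $2-2t$ and $2$. Hence $Q\ge2t(1-\Pi_{\rm tr})$, where $\Pi_{\rm tr}$ projects on the triplet.

The operator $\vec Z(x)\cdot\vec Z(y)$ has norm at most $3$, conserves the particle number and is $SU(2)$ invariant. It therefore commutes with $\Pi_{\rm tr}$ and is a number on the triplet. Evaluating it in the state with one valley filled gives $1+2t$. It follows that
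\be
\big|\langle\vec Z(x)\cdot\vec Z(y)\rangle-1-2t\big|\le\frac92\langle1-\Pi_{\rm tr}\rangle\le\frac9{4t}\langle Q\rangle .
\ee
We average over the points, using $[\langle Q\rangle]_r=2w\le2\epsilon$ and the first inequality in Eq.~(\ref{poincare}), and obtain
\be
\Big|\sum_{i=1}^3\big\langle(\overline{Z^i})^2\big\rangle-1\Big|\le2t(r)+3\varphi(r)+\frac{9\,\epsilon}{2\,t(r)} .
\ee
The right hand side becomes arbitrarily small if we take $r$ large and then $\epsilon$ small. Equation~(\ref{high}) holds for each component of $\vec S$, since valley rotations do not change $q$. Thus, {\it for $N=1$ and $b>0$,}
\be
\sum_{i=1}^3\big\langle(\overline{S^i})^2\big\rangle\to\Big(\frac{eB}{2\pi}\Big)^2\qquad\mbox{as}\quad\epsilon\to0 .
\label{mainone}
\ee
The critical coupling constant vanishes in this case too. The argument does not decide which of the masses condenses.

\subsection{Fermion gap}

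Let now $T=0$ and $N\ge1$, and let $H'$ be $H$ minus its lowest eigenvalue. We denote by $C$ constants that depend only on $b$ and $\Lambda$. For $f$ in the range of $P$, put $\psi_\alpha(f)=\int dx\,f^\dagger\psi_\alpha$. Let $f_j$ be an orthonormal basis of the upper-component functions in the range of $P_0$. The LLL spectral function $A(E)$ is the average over $\alpha$ and $j$ of
\be
\big\langle\psi_\alpha^\dagger(f_j)\,\delta(E-H')\,\psi_\alpha(f_j)+\psi_\alpha(f_j)\,\delta(E-H')\,\psi_\alpha^\dagger(f_j)\big\rangle .
\label{spectral}
\ee
It is a probability distribution for the energy needed to remove or add a fermion.

We show in the Appendix that, for any volume,
\be
\|[\psi_\alpha(f),H_{\rm int}]\|\le3GR\,\|f\| ,
\label{commutator}
\ee
with $R$ understood as the maximum of $\tr P(x,x)$. Let $\Theta$ project on $H'\le\Delta/4$. For normalized $f$ in the range of $P_>$, the operator $e^{-sH'}\psi_\alpha(e^{-sD}f)e^{sH'}\Theta$ vanishes as $s\to\infty$. Its derivative in $s$ is $e^{-sH'}[\psi_\alpha(e^{-sD}f),H_{\rm int}]e^{sH'}\Theta$, whose norm is at most $3GRe^{-s\Delta/4}$. Integration gives $\|\psi_\alpha(f)\Theta\|\le12GR/\Delta$. The same argument applies to the operators that destroy holes. Hence
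\be
\|(1-\Pi_\alpha(x))\Theta\|\le CG .
\label{lowenergy}
\ee

The mean square of $\|Df_j\|$ vanishes as $V\to\infty$, so $H_0$ drops out of the commutator
\be
[\psi_\alpha(f_j),H]=\int dx\,f_j^*(x)Y_\alpha(x),\qquad
Y_\alpha=-\frac GN\Big(\tau_\alpha\sum_{\alpha'\ne\alpha}s_{\alpha'}-n_{\alpha-}\Big)\psi_{\alpha+}.
\ee
Each of the $2N$ terms of $Y_\alpha$ involves at most two species. By Eq.~(\ref{lowenergy}), we may replace them by their vacuum values between two factors $\Theta$, with a total error of at most $CG^2$. This replaces $Y_\alpha$ by
\be
Y_\alpha^0=-\frac{G\rho^{3/2}}{2N}\,\tau_\alpha c_\alpha\sum_{\alpha'\ne\alpha}z_{\alpha'}
=-m_N\sqrt\rho\,c_\alpha-\frac{G\rho^{3/2}}{2N}\,\tau_\alpha c_\alpha\sum_{\alpha'\ne\alpha}(z_{\alpha'}-z_\alpha),
\label{Y0}
\ee
where we used $\tau_\alpha c_\alpha z_\alpha=c_\alpha$ and defined
\be
m_N=\Big(1-\frac1{2N}\Big)\frac{GeB}{2\pi}.
\ee
By Eqs.~(\ref{pairs}) and (\ref{eps}), the last term in Eq.~(\ref{Y0}), applied to $\Psi$, has mean square norm at most $CG^3$. Now
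\be
\Theta(H'-m_N)\psi_\alpha(f_j)\Psi=-\int dx\,f_j^*\,\Theta\,(Y_\alpha+m_N\sqrt\rho\,c_\alpha)\Psi .
\ee
We sum the squared norms over $j$ with Bessel's inequality. The states $\psi_\alpha^\dagger(f_j)\Psi$ are treated in the same way, using $\tau_\alpha c_\alpha^\dagger z_\alpha=-c_\alpha^\dagger$. For $G\le1$ we obtain
\be
\int_0^{\Delta/4}dE\,(E-m_N)^2A(E)\le CG^3,\qquad\int_{\Delta/4}^\infty dE\,A(E)\le CG^2 .
\label{gapresult}
\ee
The second bound holds because Eq.~(\ref{commutator}) gives $\int dE\,E^2A(E)\le18G^2R^2$.

Thus all but a fraction $O(G)$ of the spectral weight lies within any fixed relative distance of $m_N$. The factor $1-1/2N$ is the exchange correction that one would find in Hartree--Fock theory, and Eq.~(\ref{gapresult}) shows that it is exact at weak coupling. For $N=2$ the gap is $3/4$ of the value obtained in Ref.~\cite{GG}.

\section{Arbitrary coupling}
\label{arbitrary}

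We now allow any $b\ge0$ and $G>0$, with $N\ge2$. The effective potential per flavor and the gap equation of Ref.~\cite{GG} are
\be
U(M)=\frac{M^2}{2G}-\int d\varrho\,\sqrt{E^2+M^2},\qquad
\frac1G=I(m),\qquad I(M)\equiv\int\frac{d\varrho}{\sqrt{E^2+M^2}} .
\label{gapeq}
\ee
The function $I$ decreases from infinity to zero, so there is a unique solution $m>0$, and it minimizes $U$. Our aim is to compare $m$ with the operator $\sigma(x)=-(G/N)S(x)$.

Completing the square gives $H\le H_0+m\int dx\,S+NVm^2/2G$. The lowest eigenvalue of the right hand side is $NVU(m)$, and the entropy is at most $2NVR\ln2$. Therefore
\be
\frac{\langle H\rangle}{NV}\le U(m)+2RT\ln2 .
\label{upper}
\ee

For a matching lower bound we write the energy as a sum of squares \cite{Hastings}. The construction is an operator analogue of the concavity estimate for the square root used for static fields by Kennedy and Lieb \cite{KL}. Let $\sigma_\alpha=\sigma+(G/N)s_\alpha$ be the field produced by all species other than $\alpha$. It commutes with $\psi_\alpha$, and
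\be
H=\sum_\alpha H_\alpha+\int dx\Big(\frac N{2G}\sigma^2-\frac GN\sum_\alpha s_\alpha^2\Big),\qquad
H_\alpha=\sum_jE_j\psi^\dagger_{\alpha j}\psi_{\alpha j}+\int dx\,\sigma_\alpha s_\alpha .
\label{split}
\ee
We fix $\alpha$ and a trial mass $M>0$, and define
\be
\omega_j=\sqrt{E_j^2+M^2},\quad\eta_j=\tau_\alpha\int dx\,\sigma_\alpha u_j^\dagger\beta\psi_\alpha,\quad\xi_j=E_j\psi_{\alpha j}+\eta_j,\quad O_{j\pm}=\omega_j\psi_{\alpha j}\pm\xi_j .
\ee
Since $\sum_j[\psi^\dagger_{\alpha j},\xi_j]=2H_\alpha$, expanding the products gives the identity
\be
4H_\alpha=\sum_j\frac{O_{j+}^\dagger O_{j+}+O_{j-}O_{j-}^\dagger}{\omega_j}-\sum_j\frac{\omega_j^2+E_j^2+\{\eta_j^\dagger,\eta_j\}}{\omega_j}.
\label{sos}
\ee
The cross terms of $\{\xi_j^\dagger,\xi_j\}$ are absent because they contain $\sum_j(E_j/\omega_j)u_j^\dagger(x)\beta u_j(x)$, which vanishes by the symmetry $u_j\to\beta u_j$, $E_j\to-E_j$.

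With $f(x)=\sigma_\alpha(x)\Psi$, Eq.~(\ref{anticomm}) of the Appendix gives
\be
\langle\{\eta_j^\dagger,\eta_j\}\rangle\le\|u_jf\|^2-\|(1-P)u_jf\|^2+\frac{2G^2R^2}N ,
\label{eta}
\ee
where the norms include integration over $\Sigma$. The second term penalizes nonuniform fields. Indeed, by Eq.~(\ref{poincare}),
\be
\sum_j\|(1-P)u_jf\|^2=\frac12\int dx\,dy\,|P(x,y)|^2\,\|f(x)-f(y)\|^2\ge\kappa V\Var f,
\label{stiff}
\ee
where $|P(x,y)|^2=\tr P(x,y)P(y,x)$ and
\be
\kappa=2\pi\int_0^\infty dr\,\sinh r\,|P(r)|^2\big(1-\varphi(r)\big),\qquad0<\kappa\le R,
\ee
is evaluated on the plane. To obtain Eq.~(\ref{stiff}), one keeps only distances $r\le\ell$, lets $V\to\infty$, and then lets $\ell\to\infty$.

We drop the first sum in Eq.~(\ref{sos}) and use $\sum_j|u_j(x)|^2/\omega_j=I(M)$ and $\omega_j\le\Omega_M\equiv\sqrt{\Lambda^2+b^2+M^2}$. This gives
\be
\frac{4\langle H_\alpha\rangle}V\ge-2\int d\varrho\,\sqrt{E^2+M^2}+I(M)\Big(M^2-\langle\overline{\sigma_\alpha^2}\rangle-\frac{2G^2R^2}N\Big)+\frac\kappa{\Omega_M}\Var\sigma_\alpha .
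\ee
To sum over species, note that $\sum_\alpha\sigma_\alpha^2=(2N-2)\sigma^2+(G/N)^2\sum_\alpha s_\alpha^2\le2N\sigma^2+G^2R^2/2N$. The mean of the $\sigma_\alpha$ is $(1-1/2N)\sigma$, so convexity gives $\sum_\alpha\Var\sigma_\alpha\ge N\Var\sigma$. If $GI(M)\le2$, the terms suppressed by $1/N$, including the last term of Eq.~(\ref{split}), lower $\langle H\rangle/NV$ by at most $(2+\frac18+\frac12)GR^2/N$. We compare with Eq.~(\ref{upper}) and use $U(M)\ge U(m)$. With $v=\Var\sigma$, we find
\be
\frac{I(m)-I(M)}2\Big(\langle\bar\sigma^2\rangle+v-M^2\Big)+\frac{\kappa\,v}{4\Omega_M}\le\delta,\qquad\delta\equiv\frac{3GR^2}N+2RT\ln2 .
\label{master}
\ee

\subsection{Accuracy of the gap equation}

The choice $M=m$ in Eq.~(\ref{master}) gives $v\le4\Omega_m\delta/\kappa$. Next we define
\be
J=\frac12\int\frac{d\varrho}{(E^2+m^2)^{3/2}},\qquad\gamma_1=\frac{5\delta}{Jm^4},\qquad\gamma_2=\frac{4\Omega_m\delta}{\kappa m^2},
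\ee
assume $\gamma_1\le1/2$, and choose $M^2=(1\mp\theta)m^2$ with $\theta=\sqrt{\gamma_1}$. Both choices are allowed, since $GI(M)\le(1-\theta)^{-1/2}<2$.

For the upper sign, $I(M)-I(m)\ge J\theta m^2$, and Eq.~(\ref{master}) gives $\langle\bar\sigma^2\rangle\ge(1-\theta)m^2-v-2\delta/(J\theta m^2)$. For the lower sign, $I(m)-I(M)\ge(1+\theta)^{-3/2}J\theta m^2$, and it gives $\langle\bar\sigma^2\rangle\le(1+\theta)m^2+5\delta/(J\theta m^2)$. Hence, {\it whenever $\gamma_1\le1/2$,}
\be
\left|\Big(\frac{G{\cal M}}{Nm}\Big)^2-1\right|\le2\sqrt{\gamma_1}+\gamma_2 .
\label{accuracy}
\ee
At $T=0$ the relative error of the gap equation is thus $O(N^{-1/2})$.

The same mass appears in the fermion spectrum. For $M=m$ and $T=0$, the squares dropped from Eq.~(\ref{sos}) have an expectation of at most $4NV\delta$ when summed over all species. The commutator $[\psi_{\alpha j},H]$ differs from $\xi_j$ only by the contribution of $s_\alpha^2$, whose mean square is $O(N^{-2})$ by Bessel's inequality. Up to this contribution, $O_{j+}\Psi=-(H'-\omega_j)\psi_{\alpha j}\Psi$ and $O_{j-}^\dagger\Psi=-(H'-\omega_j)\psi_{\alpha j}^\dagger\Psi$. The spectral function of mode $j$ is therefore concentrated at $\sqrt{E_j^2+m^2}$, with a mean square deviation, averaged over modes and species, of order $1/N$ at most.

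\subsection{Nonzero magnetic field}

Let $T=0$. Then $N\gamma_1$ and $N\gamma_2$ are continuous functions of $G>0$ that do not depend on $N$. As $G\to\infty$ we have $m\simeq GR$ and $Jm^3\to R/2$, so that $N\gamma_1\to30$ and $N\gamma_2\to12R/\kappa$. Both functions are therefore bounded on every half-line $G\ge G_1>0$.

For $b>0$ we take $G_1=G_*$. Equation~(\ref{accuracy}) gives ${\cal M}>0$ for all $G\ge G_*$ once $N$ is large enough, and Eq.~(\ref{main}) covers $G<G_*$. Consequently, {\it there is a finite $N_0(b,\Lambda)$ such that for $N\ge N_0$ the chiral symmetry is broken at every $G>0$.}

\subsection{Zero magnetic field}

For $b=0$ the measure (\ref{dos}) is $\pi^{-1}\nu\coth(\pi\nu)\,d\nu$, with density $1/\pi^2$ at $\nu=0$. As $m\to0$, we have $I(m)=\pi^{-2}\ln(1/m)+O(1)$ and $Jm^2\to1/2\pi^2$. For $G\le1$ and $T=0$ it follows that
\be
m\ge C^{-1}e^{-\pi^2/G},\qquad\gamma_1,\gamma_2\le\frac{CG}N\,e^{2\pi^2/G},
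\ee
with $C$ depending only on $\Lambda$. The last expression decreases with $G$ on this interval and equals $2\pi^2C/\ln N$ at $G=2\pi^2/\ln N$. For $G\ge1$ we have already seen that $\gamma_1,\gamma_2=O(1/N)$ uniformly. Restoring the curvature radius, we conclude that {\it for all sufficiently large $N$ the chiral symmetry is broken in zero field at every}
\be
G\ge\frac{2\pi^2a}{\ln N}.
\label{zerofield}
\ee
For large finite $N$ this threshold lies below the flat space mean-field value $\pi/\Lambda$ by an arbitrarily large factor.

\section{Conclusion}

We have shown that magnetic catalysis on the Lobachevsky plane is an exact property of the Gross--Neveu model with any number of flavors. At weak coupling the energy forces the species to agree at each point. The commutation relations of the LLL then force agreement between nearby points, and the Laplace gap extends it to the whole surface. We also obtained the weak coupling limits of the condensate and of the fermion gap, and a lower bound on the ordering temperature. For large finite $N$, the gap equation holds with a controlled error at arbitrary coupling and field.

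The results have definite limits. The cutoff is fixed and the constants are far from optimal. The proof of long-range order needs condition (ii), so it does not extend to open boundaries or to flat space. The fermion gap is established as a concentration of spectral weight, which leaves room for a small weight inside the gap. Intermediate coupling at small $N$ is not covered, and for $N=1$ the direction of the condensate is not determined. In zero field we have only the bound (\ref{zerofield}).

\appendix
\section{}

We first justify the convergence of kernels, by an argument of a standard type \cite{local}. Take arbitrary points $x,y$ on each surface, at a distance tending to $r$. Let $F$ be a Schwartz function whose Fourier transform vanishes outside $[-\ell,\ell]$. Since $e^{isD}$ propagates at unit speed, the kernel of $F(D)$ at these points depends only on the ball of radius $r+\ell+1$ around $x$. By (i), this ball is eventually isometric to a ball in the plane. In the radial gauge, $D$ differs there from the operator on the plane by a smooth potential that tends to zero with all its derivatives. By Duhamel's formula and elliptic regularity, the kernel of $F(D)$ converges.

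The spectral measures of $D$ at the two points are positive $4\times4$ matrix measures. By local elliptic estimates they grow at most polynomially, uniformly in $\Sigma$. The functions $F$ above are dense in the Schwartz space, so the measures converge vaguely. The kernels therefore converge for every compactly supported piecewise continuous $F$ with no jump at a Landau level. All functions used in the text are of this type. The convergence is uniform because the points were arbitrary.

On the plane, $F(D)(x,x)$ is constant and, by rotation invariance, diagonal. The relations $\beta P_>\beta=P_<$ and ${\rm Tr}\,\beta P_>=0$ on $\Sigma$ then give the second formula in Eq.~(\ref{kernels}). The zero modes on the plane have a single component, which we call the upper one. In the half-plane coordinate $\zeta$, with a suitable orientation, they are $({\rm Im}\,\zeta)^{b+1/2}$ times a holomorphic function \cite{Comtet}. Their projector is a weighted Bergman kernel of modulus $\rho\,(\cosh\frac r2)^{-2b-1}$, which gives the other two formulas.

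We now prove the bounds (\ref{commutator}) and (\ref{eta}). Let $u$ be a normalized spinor function and put $L(x)=u^\dagger(x)\psi_\alpha(x)$. Let $\sigma'(x)$ be $G/N$ times a sum, with arbitrary signs, of densities $n(x)$ of distinct one-component fields that do not occur in $L$. For $\eta=\int dx\,\sigma'L$ we have
\be
\{\eta^\dagger,\eta\}=\int dx\,dy\,\Big(\sigma'(y)\sigma'(x)\,u^\dagger(y)P(y,x)u(x)+[\sigma'(x),\sigma'(y)]\,L^\dagger(x)L(y)\Big).
\label{expand}
\ee
The first term has expectation $\|Pu\sigma'\Psi\|^2$. For the second, let $\chi$ be one of the fields in $\sigma'$, and let $p(x,y)=\{\chi(x),\chi^\dagger(y)\}$. Then
\be
[n(x),n(y)]=p(x,y)\,\chi^\dagger(x)\chi(y)+p(y,x)\,\chi(x)\chi^\dagger(y)-|p(x,y)|^2 .
\ee
The kernels $p(x,y)$ and $p(y,x)$ are projectors and hence at most the identity. Their pointwise product $|p|^2$ is a positive semidefinite kernel. We apply these three facts to the vector-valued functions $\chi L\Psi$, $\chi^\dagger L\Psi$ and $L\Psi$, respectively, and obtain
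\be
\int dx\,dy\,\big\langle[n(x),n(y)]L^\dagger(x)L(y)\big\rangle\le\int dx\,\big\langle L^\dagger L\,(\chi^\dagger\chi+\chi\chi^\dagger)\big\rangle=\int dx\,p(x,x)\langle L^\dagger L\rangle .
\ee
The sum of $p(x,x)$ over the fields is at most $2NR$, and $L^\dagger L\le R\,|u(x)|^2$. Hence, in any state,
\be
\langle\{\eta^\dagger,\eta\}\rangle\le\|Pu\sigma'\Psi\|^2+\frac{2G^2R^2}N .
\label{anticomm}
\ee
For $u=\tau_\alpha\beta u_j$ and $\sigma'=\sigma_\alpha$ this is Eq.~(\ref{eta}).

Since $\|\sigma'(x)\|\le GR$, Eq.~(\ref{anticomm}) also implies $\|\eta\|^2\le3G^2R^2$ for every $N\ge1$. If $f$ is normalized and has a single spinor component, then $[\psi_\alpha(f),H_{\rm int}]$ is of the form $\eta$, because the square of the corresponding density is a c-number. Splitting a general $f$ into its two components gives the bound $\sqrt6\,GR\|f\|$, and with it Eq.~(\ref{commutator}).

\begin{thebibliography}{99}

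\bibitem{catalysis} K.G. Klimenko, Z. Phys. C 54 (1992) 323; V.P. Gusynin, V.A. Miransky, I.A. Shovkovy, Phys. Rev. Lett. 73 (1994) 3499.
\bibitem{curvature} T. Inagaki, T. Muta, S.D. Odintsov, Prog. Theor. Phys. Suppl. 127 (1997) 93; E.V. Gorbar, Phys. Rev. D 61 (2000) 024013.
\bibitem{GG} E.V. Gorbar, V.P. Gusynin, Ann. Phys. (NY) 323 (2008) 2132.
\bibitem{FRG} D.D. Scherer, H. Gies, Phys. Rev. B 85 (2012) 195417; H. Gies, S. Lippoldt, Phys. Rev. D 87 (2013) 104026.
\bibitem{Kneur} J.-L. Kneur, M.B. Pinto, R.O. Ramos, Phys. Rev. D 88 (2013) 045005.
\bibitem{Lenz} J.J. Lenz, M. Mandl, A. Wipf, Phys. Rev. D 107 (2023) 094505.
\bibitem{Semenoff} G.W. Semenoff, F. Zhou, arXiv:1104.4714.
\bibitem{Roy} B. Roy, Phys. Rev. B 110 (2024) 245117.
\bibitem{lattices} N. Gluscevich, A. Samanta, S. Manna, B. Roy, Phys. Rev. B 111 (2025) L121108; A. Djordjevi\'c, V. Juri\v{c}i\'c, arXiv:2612.17328.
\bibitem{Gotz} A. G\"otz, G. Rein, J. Carvalho In\'acio, F.F. Assaad, Phys. Rev. B 110 (2024) 235105.
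\bibitem{KMR} C. Kopper, J. Magnen, V. Rivasseau, Commun. Math. Phys. 169 (1995) 121.
\bibitem{Fabbri} S. Fabbri, L. Goller, arXiv:2606.13075.
\bibitem{Goto} Y. Goto, T. Koma, Commun. Math. Phys. 404 (2023) 1463.
\bibitem{periodic} J. Maciejko, S. Rayan, Proc. Natl. Acad. Sci. USA 119 (2022) e2116869119; F.R. Lux, E. Prodan, Phys. Rev. Lett. 131 (2023) 176603.
\bibitem{BS} P. Buser, P. Sarnak, Invent. Math. 117 (1994) 27.
\bibitem{Selberg} A. Selberg, Proc. Sympos. Pure Math. 8 (1965) 1; H. Jacquet, R.P. Langlands, Automorphic Forms on GL(2), Springer, 1970. For an exposition see N. Bergeron, The Spectrum of Hyperbolic Surfaces, Springer, 2016.
\bibitem{Comtet} A. Comtet, P.J. Houston, J. Math. Phys. 26 (1985) 185.
\bibitem{expanders} C.R. Laumann, S.A. Parameswaran, S.L. Sondhi, Phys. Rev. B 80 (2009) 144415; A. Montanari, E. Mossel, A. Sly, Probab. Theory Relat. Fields 152 (2012) 31.
\bibitem{Hickey} A. Hickey, J. Maciejko, arXiv:2606.27422.
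\bibitem{Kempe} J. Kempe, H. Kobayashi, K. Matsumoto, B. Toner, T. Vidick, SIAM J. Comput. 40 (2011) 848.
\bibitem{Hastings} M.B. Hastings, arXiv:2205.12325; arXiv:2302.14006.
\bibitem{KL} T. Kennedy, E.H. Lieb, Physica A 138 (1986) 320.
\bibitem{local} D.L. DeGeorge, N.R. Wallach, Ann. Math. 107 (1978) 133; J. Cheeger, M. Gromov, M. Taylor, J. Differential Geom. 17 (1982) 15.

\end{thebibliography}
\end{document}
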